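\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Lifespan of short waves and their conversion into long waves\\
in the Benjamin-Bona-Mahony-Peregrine equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manna and Merle formally derived a quadratic Klein-Gordon equation for short
waves in the Benjamin-Bona-Mahony-Peregrine equation. This limit is proved here
for localized profiles of any shape and size, and its time of validity is found
exactly. Until the Klein-Gordon solution breaks down, a wave of width $\epsilon$
stays short. By any later slow time, a fraction of its energy which does not
vanish with $\epsilon$ has reached wavelengths of order one or larger. Among the
multiples of the Klein-Gordon soliton, the soliton itself is the threshold for
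this conversion. The same mechanism determines the growth of rough solutions.
For $0\le s<1/2$ the $H^s$ norm grows at most like $t^{(2-2s)/(1+2s)}$, this
exponent is sharp, and generic orbits are unbounded.
\end{abstract}

\maketitle

\paragraph*{Introduction.}

A multiple-scale expansion supplies a model equation, but it does not say for
which data or for how long the model holds. For long waves (LW) in the
Benjamin-Bona-Mahony-Peregrine (BBMP) equation \cite{bbm} the model is
Korteweg-de Vries, and its validity is a theorem (see \cite{hong}). For short
waves (SW), Manna and Merle \cite{mm} obtained the Klein-Gordon (KG) equation
(\ref{kg}). They summed their expansion for one travelling wave, recovered a
solitary wave of BBMP, and suggested that SW build up solitons at large time.

The SW equation was studied further in \cite{gkm}, and its periodic Cauchy
problem was solved in \cite{gs} for data with small derivative satisfying an
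integral constraint. The short solitary waves of BBMP are known to be orbitally
unstable \cite{kn} (see \cite{ning} for the critical speed). Emission of solitary
waves from steep steps has been studied numerically and asymptotically
\cite{congy}. We know of no proof of the SW limit, and of no theorem on what
happens when it fails.

Our purpose is to settle both points on the line. We prove that KG describes a
localized SW during the whole life of the KG solution, with no smallness
assumption and no integral constraint. We then prove that every breakdown of KG
is a conversion of SW into LW, and that the soliton of \cite{mm} lies on the
threshold of breakdown.

Finally we apply this to the growth of BBMP solutions in $H^s$. The high-low
argument of Bona and Tzvetkov \cite{bt} bounds the $L^2$ norm by
$O(t^{(1-s)/s})$ for $0<s<1$. It is written out for the circle in
\cite[Prop.~2.2, $\sigma=1$]{ds}, and other upper bounds are given in
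\cite{chen}. Norm inflation is known in the ill-posed range $s<0$ \cite{bd}, but
we know of no earlier unbounded orbit in $L^2$. We find the exact growth exponent
for $0\le s<1/2$.

\paragraph*{Flux Approach.}

In the SW variables BBMP is exactly KG with a forcing $w$, and $w$ is also the
flux of the mass $\int u\,dx$. The first key is that the time integral of this
flux is small unless the LW carry a finite share of the energy. Thus KG holds, in
an averaged sense, for as long as no conversion has taken place.

The second key is Kaplan's eigenfunction method \cite{kaplan}. We apply it on
characteristic lines, with the classical unstable mode of the KG soliton (see
e.g.\ \cite{bizon}). It gives a blow-up criterion which tolerates a forcing that
is small on average. Since BBMP solutions never blow up, the criterion forces
conversion.

\paragraph*{Basic Models.}

We consider real solutions on the line of
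\begin{align}
({\rm BBMP})\qquad & u_t+u_x-u_{xxt}=3(u^2)_x, \label{bbmp}\\
({\rm KG})\qquad & U_{\zeta\tau}=f(U),\qquad f(U)=U-3U^2. \label{kg}
\end{align}
We write $\|\cdot\|$ for the $L^2$ norm and $F(u)=u^2-2u^3$, so that $F'=2f$.
The KG soliton is $Q(\zeta+\tau/4)$, and its unstable mode is built from $\psi$,
where
\[
Q(X)=\tfrac12\sech^2X,\qquad \psi(X)=e^{\sqrt5X}\sech^3X .
\]

Two known results are used. First, (\ref{bbmp}) is globally well posed in
$H^s(\mathbb R)$ for $s\ge0$, with continuous dependence on the data \cite{bt}.
Solutions are $C^1$ in time with values in $H^s$, and for $s\ge1$ they conserve
\[
E=\|u\|^2+\|u_x\|^2,\qquad H(u)=\int F(u).
\]
Second, the quotient $\int|v|^3/(\|v\|^{5/2}\|v'\|^{1/2})$ attains its maximum
over $H^1$ at $v=Q$ \cite{nagy}.

A {\em profile} is a nonzero $U_0\in H^1$ with $\zeta^2U_0'\in L^2$. A
{\em solution} of KG on $[0,T]$ is a function $U$, bounded in $H^1$ and continuous
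in $L^\infty$, such that $U_\zeta(\tau)=U_0'+\int_0^\tau f(U)$. Let $u^\epsilon$
solve BBMP with datum $U_0(x/\epsilon)$, and put
\[
\Lambda_\epsilon(T)=\sup_{0\le t\le T/\epsilon}\frac{\|u^\epsilon(t)\|^2}{E}\le1 .
\]
This measures the LW share of the energy. Indeed, if $\|u\|^2\ge cE$, then by
Plancherel the wave numbers $|k|\le\sqrt{2/c}$ carry at least the energy $cE/2$.
Initially $\Lambda_\epsilon$ is of order $\epsilon^2$.

\begin{theorem}
For every profile, KG has a unique maximal solution $U$, defined on
$[0,\tau_*)$ with $0<\tau_*\le\infty$.

(a) If $T<\tau_*$, then $\Lambda_\epsilon(T)=O(\epsilon^2)$, and
$V(\zeta,\tau)=u^\epsilon(\epsilon\zeta,\tau/\epsilon)$ satisfies
\[
\lim_{\epsilon\to0}\ \sup_{0\le\tau\le T}
\big(\|V-U\|_\infty+\|V_\zeta-U_\zeta\|\big)=0 .
\]

(b) If $T>\tau_*$, then $\liminf_{\epsilon\to0}\Lambda_\epsilon(T)>0$.
\end{theorem}

\begin{theorem}
If $\|U_0'\|^2H(U_0)<4/225$ and $\|U_0'\|^2\|U_0\|^2<4/45$, then
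$\tau_*=\infty$ and $\Lambda_\epsilon(\infty)=O(\epsilon^2)$. If
$\int\psi'(U_0-Q)>0$, then $\tau_*<\infty$. For $U_0=\lambda Q$ the first case
holds when $0<\lambda<1$, and the second when $\lambda>1$.
\end{theorem}

\begin{theorem}
Let $0\le s<1/2$, $R>0$ and $\gamma=(2-2s)/(1+2s)$.

(a) If $\|u_0\|_{H^s}\le R$, the solution of BBMP satisfies
$\|u(t)\|_{H^s}\le C_{s,R}(1+t)^\gamma$ for $t\ge0$.

(b) For every large $T$, some smooth datum in this ball gives
$\sup_{[0,T]}\|u\|\ge c_{s,R}T^\gamma$. For $u_0$ in a dense $G_\delta$ subset of
$H^s$, $\limsup_{t\to\infty}t^{-\gamma'}\|u(t)\|=\infty$ for all
$\gamma'<\gamma$.

(c) Let $u_0=\lambda|x|^{-\sigma}{\bf 1}_{(-1,0)}$, where either $0<\sigma<1/2$
and $\lambda>0$, or $\sigma=0$ and $\lambda\ge1/2$. For large $T$,
$\sup_{[0,T]}\|u\|$ lies between two positive multiples of
$T^{(1+2\sigma)/(2-2\sigma)}$.
\end{theorem}

\paragraph*{The BBMP Model.}

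For a wave of width $\epsilon>0$ and amplitude $A\ge1$, set
\[
u(x,t)=AV(\zeta,\tau),\qquad \zeta=x/\epsilon,\qquad \tau=A\epsilon t,
\qquad \alpha=1/A .
\]
Then (\ref{bbmp}) becomes
\begin{equation}
(\epsilon^2-\partial_\zeta^2)V_\tau+g(V)_\zeta=0,\qquad g(V)=\alpha V-3V^2 .
\label{scaled}
\end{equation}
With $w=\frac\epsilon2e^{-\epsilon|\cdot|}*g(V)$, this gives the two exact
relations
\begin{equation}
V_{\zeta\tau}=g(V)-w,\qquad \epsilon^2V_\tau+w_\zeta=0. \label{pair}
\end{equation}
The next two lemmas hold for all $L^2$ solutions.

\begin{lemma}
Let $\delta=\epsilon\sup_{[0,T]}\|V\|$ and $W=\int_0^\tau w\,d\tau'$. Then
$|W|\le2\delta+T(\delta+3\delta^2)$ on $\mathbb R\times[0,T]$.
\end{lemma}

{\em Proof.} By (\ref{pair}),
$\|W_\zeta\|=\epsilon^2\|V(0)-V(\tau)\|\le2\epsilon\delta$. Hence $W$ varies by
at most $2\delta$ on any interval of length $\epsilon^{-2}$. The mean of $|g(V)|$
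on any such interval is at most $\delta+3\delta^2$. The same holds for $|w|$,
because the kernel is a probability density. So the mean of $|W|$ is at most
$T(\delta+3\delta^2)$. $\Box$

\begin{lemma}
For each $b>0$ there are $T_b,\delta_b>0$, independent of $\epsilon$ and $A$,
such that $\int\psi'(V(0)-\alpha Q)\ge b$ implies
$\epsilon\sup_{[0,T_b]}\|V\|\ge\delta_b$.
\end{lemma}

{\em Proof.} Direct differentiation gives $Q''=4f(Q)$ and
$\psi''-2\sqrt5\,\psi'=4(1-6Q)\psi$. With $X=\zeta+\alpha\tau/4$, the functions
\[
S=\alpha Q(X),\qquad \Phi=e^{-\sqrt5\alpha\tau/2}\psi(X)
\]
therefore satisfy $S_{\zeta\tau}=g(S)$ and $\Phi_{\zeta\tau}=(\alpha-6S)\Phi$.
Note that $\psi>0$, that $|\psi'|\le6\psi$, and that $\psi$ decays exponentially
at both ends since $\sqrt5<3$.

The difference $D=V-S$ obeys $D_{\zeta\tau}=(\alpha-6S)D-3D^2-w$. Put
$B=\int\Phi_\zeta D$, so that $B(0)\ge b$. The linear terms cancel in $B'$, and
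Cauchy-Schwarz gives
\[
B'=3\int\Phi D^2+\int\Phi w\ \ge\ \frac3\kappa B^2+\int\Phi w,
\qquad \kappa=\int\frac{\psi'^2}{\psi}.
\]
Since $\|\Phi_\tau\|_{L^1}\le C\alpha e^{-\sqrt5\alpha\tau/2}$, there is an
absolute constant $K$ with
\[
\Big|\int_0^\tau\!\!\int\Phi w\Big|
=\Big|\int\Phi(\tau)W(\tau)-\int_0^\tau\!\!\int\Phi_\tau W\Big|\le K\sup|W| .
\]
Take $T_b=\kappa/b$. By Lemma 1 we can choose $\delta_b$ so that
$\delta<\delta_b$ implies $K|W|\le b/2$ on $[0,T_b]$. In that case
\[
B\ge y:=\frac b2+\frac3\kappa\int_0^\tau B^2,\qquad\hbox{so}\qquad
y'\ge\frac3\kappa y^2 .
\]
Then $y$ is infinite by the time $2\kappa/(3b)<T_b$. This is impossible, since
$B$ is continuous. $\Box$

In laboratory coordinates Lemma 2 is the following conversion criterion. For any
$x_0$, $t_0$, $\ell>0$ and $A\ge1$,
\begin{equation}
\int\psi'(y)\,[u(x_0+\ell y,t_0)-Q(y)]\,dy\ge bA
\quad\Longrightarrow\quad
\sup_{0\le t-t_0\le T_b/(A\ell)}\|u(t)\|\ge\frac{\delta_bA}{\sqrt\ell}.
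\label{crit}
\end{equation}
The function $\psi$ increases up to the point $X_0$ where $\tanh X_0=\sqrt5/3$,
and then decreases. Since $Q$ is even and $Q(0)=1/2$,
\begin{equation}
\beta:=\int\psi'Q=\int_0^\infty[\psi(X)-\psi(-X)]\,|Q'|\,dX
\quad\hbox{satisfies}\quad 0<\beta<\tfrac12\psi(X_0). \label{beta}
\end{equation}
The last inequality says that a downward step of height $1/2$ meets the
criterion.

\paragraph*{The Klein-Gordon Limit.}

Here $A=1$, so that $g=f$, and $\epsilon\le1$. The flow conserves $H(V)$ and
$\|V_\zeta\|^2+\epsilon^2\|V\|^2$. From the definition of $w$,
\begin{equation}
\|f(V)-w\|\le\|f(V)\|,\qquad \|w\|_\infty\le\sqrt\epsilon\,\|f(V)\|,\qquad
\|w_\zeta\|\le\epsilon\|f(V)\| . \label{w}
\end{equation}
Although $H$ has no sign, it controls the $L^2$ norm near any fixed function:
\begin{equation}
\|v-v_0\|_\infty\le\tfrac18\quad\Longrightarrow\quad
\|v\|^2\le2H(v)+32\int|v_0|^3 . \label{coer}
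\end{equation}
Indeed $F(v)\ge v^2/2$ where $v\le1/4$. Elsewhere $v\le2v_0$, so that
$F(v)\ge v^2-16v_0^3$.

{\em Existence.} Let $V(0)=U_0$ be any element of $H^1$. As long as
$\|V-U_0\|_\infty\le1/8$, (\ref{coer}) and the conservation laws bound $V$ in
$H^1$. Then (\ref{pair}) and (\ref{w}) bound $\|V_{\zeta\tau}\|$. From
$\|v\|_\infty^2\le\|v\|\|v'\|$ we get
\[
\|V(\tau)-V(\tau')\|_\infty^2\le C|\tau-\tau'| .
\]
These bounds therefore persist for a time which depends only on a bound for
$\|U_0\|_{H^1}$. By the Arzel\`a-Ascoli theorem a subsequence converges locally
uniformly as $\epsilon\to0$. Since $w\to0$ uniformly, the limit solves KG.

{\em Decay on the right.} Now let $U$ be any solution starting from a profile.
Integration of $\partial_\tau U_\zeta^2=\partial_\zeta F(U)$ gives
$\|U_\zeta\|=\|U_0'\|$ and
\begin{equation}
\int_a^\infty U_\zeta^2\,d\zeta+\int_0^\tau F(U(a,\tau'))\,d\tau'
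=\int_a^\infty U_0'^2\,d\zeta . \label{flux1}
\end{equation}
Let $m=\|\zeta^2U_0'\|$, and fix $a_0>0$ with $2ma_0^{-3/2}\le1/4$. As long as
$U\le1/2$ on $[a_0,\infty)$, we have $F(U)\ge0$ there, and so
\begin{equation}
\int_a^\infty U_\zeta^2\le m^2a^{-4},\qquad |U(a,\tau)|\le2ma^{-3/2}\le\tfrac14
\qquad(a\ge a_0). \label{tail}
\end{equation}
The second bound follows from the first by Cauchy-Schwarz on the intervals
$[2^ja,2^{j+1}a]$. Both hold at $\tau=0$, so by continuity they hold during the
whole life of $U$. As $\|U_\zeta\|$ is conserved, it follows that
$|U(\zeta,\tau)|\le\rho(\zeta)$, where $\rho$ is independent of $\tau$, locally
bounded, and $O(\zeta^{-3/2})$ at $+\infty$.

{\em Convergence.} Suppose $U$ is defined on $[0,T]$, and put $D=V-U$. Let
$T_\epsilon\le T$ be the largest time up to which $\|D\|_\infty\le1/8$. On
$[0,T_\epsilon]$, $V$ is bounded in $H^1$ uniformly in $\epsilon$, by
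(\ref{coer}). From $D_{\zeta\tau}=f(D)-6UD-w$ we obtain
\[
\frac d{d\tau}\int_a^\infty D_\zeta^2+F(D(a))
=2D(a)w(a)+2\int_a^\infty Dw_\zeta-12\int_a^\infty UDD_\zeta .
\]
Here $F(D)\ge\frac34D^2$ and $2|Dw|\le\frac14D^2+4w^2$. Define
\[
e(a)=\sup_{\tau\le T_\epsilon}\int_a^\infty D_\zeta^2\,d\zeta,\qquad
q(a)=\int_0^{T_\epsilon}D(a,\tau)^2\,d\tau .
\]
The time integral of $\int_a^\infty|UDD_\zeta|$ is at most
$(Te(a))^{1/2}(\int_a^\infty\rho^2q)^{1/2}$. With (\ref{w}) this yields
\[
e(a)+q(a)\le C\epsilon+C\int_a^\infty\rho^2q\,d\zeta .
\]
Since $q$ is bounded and $\rho^2$ is integrable at $+\infty$, Gronwall's
inequality in the variable $a$ gives $e(a)\le C_a\epsilon$ for every $a$.

The conservation laws take care of the left tail:
\[
\|D_\zeta\|^2=\|V_\zeta\|^2-\|U_\zeta\|^2-2\int D_\zeta U_\zeta
\le\epsilon^2\|U_0\|^2+C_a\sqrt\epsilon+C\|U_\zeta\|_{L^2(-\infty,a)} .
\]
The last term tends to zero as $a\to-\infty$, uniformly on $[0,T]$, because
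$U_\zeta$ is continuous in $L^2$. Hence $\|D_\zeta\|$, and with it
$\|D\|_\infty$, tends to zero uniformly on $[0,T_\epsilon]$. In particular
$T_\epsilon=T$ for small $\epsilon$.

Every solution is thus the limit of the same family $V$, which proves uniqueness.
The existence step then gives a maximal solution, and
\begin{equation}
\tau_*<\infty\quad\Longrightarrow\quad
\|U(\tau)\|\to\infty\ \hbox{ as }\ \tau\to\tau_* . \label{alt}
\end{equation}
Finally $\|u^\epsilon\|^2=\epsilon\|V\|^2$ and $\epsilon E\to\|U_0'\|^2$, so
$\Lambda_\epsilon(T)=O(\epsilon^2)$. This proves Theorem 1(a).

\paragraph*{The Breakdown Time.}

Suppose $\tau_*<\infty$. We show that, on suitable large scales, the final state
of $U$ acts in (\ref{crit}) like a downward step of height at least $1/2$.

Since $|U|\le\rho$, we have $U_\tau=-\int_\zeta^\infty f(U)$, and this is bounded
on each half-line $[a,\infty)$ up to $\tau_*$. So $U(\tau)$ converges uniformly on
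these half-lines to a function $U_*$, and $U_\zeta\to U_*'$ weakly in $L^2$. Put
$h(a,\tau)=\int_a^\infty F(U)$. The identity
$\partial_\tau F(U)=\partial_\zeta U_\tau^2$ gives, for $\tau\le\tau_*$ and
uniformly in $a$,
\begin{equation}
h(a,\tau)+\int_0^\tau U_\tau(a,\tau')^2\,d\tau'=h(a,0)\le C . \label{flux2}
\end{equation}
Letting $a\to-\infty$, we see that $H(U(\tau))\le H(U_0)$ for $\tau<\tau_*$.

We claim that
\begin{equation}
U_*(-L_n)>\tfrac12\quad\hbox{for some sequence }L_n\to\infty . \label{step}
\end{equation}
Otherwise $F(U_*)\ge0$ near $-\infty$, and $h(a,\tau_*)$ is bounded below in $a$.
Then (\ref{flux2}) bounds $\int_0^{\tau_*}U_\tau(a,\tau)^2d\tau$ uniformly in $a$.
For $\tau_0$ close to $\tau_*$ and $\tau_0\le\tau<\tau_*$ it follows that
\[
\|U(\tau)-U(\tau_0)\|_\infty\le C(\tau_*-\tau_0)^{1/2}\le\tfrac18 .
\]
Now (\ref{coer}) bounds $\|U(\tau)\|$, in contradiction with (\ref{alt}).

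Next, subtract (\ref{flux1}) from $\|U_\zeta\|^2=\|U_0'\|^2$ and integrate over
$-L<a<0$:
\[
\int_{-\infty}^0\min(|\zeta|,L)\,U_\zeta^2
\le\int|\zeta|U_0'^2+\int_0^\tau[h(-L,\tau')-h(0,\tau')]\,d\tau'\le C .
\]
The constant is independent of $L$ and of $\tau<\tau_*$, by (\ref{flux2}) and
$|U|\le\rho$. Together with (\ref{tail}), this shows that
$|\zeta|^{1/2}U_*'\in L^2(\mathbb R)$.

Let $\chi(y)=\psi(y+X_0)-\psi(X_0){\bf 1}_{|y|<1}$. Then
$|y|^{-1/2}\chi\in L^2$, so its normalized dilates $|\zeta|^{-1/2}\chi(\zeta/L)$
tend weakly to zero as $L\to\infty$. Hence $\int\chi(\zeta/L)U_*'\,d\zeta\to0$,
that is,
\[
\int\psi'(y)\,U_*(L(y-X_0))\,dy=-\int\psi(\zeta/L+X_0)\,U_*'\,d\zeta
=\psi(X_0)\,[U_*(-L)-U_*(L)]+o(1).
\]
Put $b=\frac12[\frac12\psi(X_0)-\beta]$, which is positive by (\ref{beta}). By
(\ref{tail}) and (\ref{step}), for $L=L_n$ with $n$ large,
\begin{equation}
\int\psi'(y)\,[U_*(L(y-X_0))-Q(y)]\,dy>b . \label{enter}
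\end{equation}

Given $T>\tau_*$, fix such an $L$ with $T_b/L<T-\tau_*$. By the weak convergence
of $U_\zeta$, (\ref{enter}) still holds with $U(\tau_0)$ in place of $U_*$, for
some $\tau_0<\tau_*$. By Theorem 1(a) it then holds with $V(\tau_0)$ for all small
$\epsilon$. We apply (\ref{crit}) with $A=1$, $\ell=L\epsilon$, $x_0=-\ell X_0$
and $t_0=\tau_0/\epsilon$, and find
\[
\sup_{0\le t\le T/\epsilon}\|u^\epsilon(t)\|^2\ge\frac{\delta_b^2}{L\epsilon}.
\]
Since $\epsilon E\to\|U_0'\|^2$, Theorem 1(b) follows.

\paragraph*{The Soliton Threshold.}

Below the soliton we use the standard potential-well argument \cite{ps}. One has
$\|Q\|^2=1/3$, $\|Q'\|^2=4/15$ and $\int Q^3=2/15$. For an $H^1$ solution of BBMP
put $P(t)=E\|u(t)\|^2$. The inequality of \cite{nagy} and $\|u_x\|^2\le E$ give
\[
EH\ge P\Big[1-\frac45\Big(\frac{45P}4\Big)^{1/4}\Big].
\]
The right side equals $4/225$ at $P=4/45$. Hence $EH<4/225$ and $P(0)<4/45$ imply
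\begin{equation}
E\|u(t)\|^2<4/45\quad\hbox{for all }t. \label{trap}
\end{equation}
For $u^\epsilon$ we have $EH\to\|U_0'\|^2H(U_0)$ and
$P(0)\to\|U_0'\|^2\|U_0\|^2$. Under the first hypothesis of Theorem 2,
(\ref{trap}) thus holds for small $\epsilon$. So
$\Lambda_\epsilon(\infty)\le4/(45E^2)=O(\epsilon^2)$, and Theorem 1(b) forces
$\tau_*=\infty$.

If instead $b=\int\psi'(U_0-Q)>0$, Lemma 2 gives
$\liminf\Lambda_\epsilon(T_b)>0$, and Theorem 1(a) forces $\tau_*\le T_b$.

For $U_0=\lambda Q$ the three quantities in Theorem 2 are
$\frac4{225}(5\lambda^4-4\lambda^5)$, $\frac4{45}\lambda^4$ and
$(\lambda-1)\beta$. As $5\lambda^4-4\lambda^5<1$ for $0<\lambda<1$, the theorem is
proved.

\paragraph*{The Growth Rate.}

For the upper bound we split the datum in frequency, as in \cite{bt}. We then pair
an $L^\infty_\zeta L^2_\tau$ norm with an $L^2_\zeta L^\infty_\tau$ norm, as is
done for Korteweg-de Vries \cite{kpv}. Here the first norm is controlled through
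Lemma 1 and the sign of the nonlinearity. Let $\Pi_N$ be the projection on
$|k|\le N$, and put
\[
M(N)=\|\Pi_Nu_0\|_{H^1}+N\|(1-\Pi_N)u_0\| .
\]

\begin{lemma}
There is an absolute $\theta>0$ such that, if $u_0\in L^2$, $N,A\ge1$ and
$M(N)\le A\sqrt N$, then for $0\le s<1/2$
\[
\|u(t)-(1-\Pi_N)u_0\|_{H^s}\le C_sA\sqrt N,\qquad 0\le t\le\theta N/A .
\]
\end{lemma}

{\em Proof.} Truncating $u_0$ at a high frequency does not increase $M(N)$. By
continuity of the flow in $L^2$ and weak lower semicontinuity of the norm, we may
therefore assume $u_0\in H^1$.

Use (\ref{scaled}) with $\epsilon=1/N$, and write
$\|z\|_\epsilon^2=\|z_\zeta\|^2+\epsilon^2\|z\|^2$. The low and high parts of
$u_0$ become $V(0)=z_0+p_0$, with $\|z_0\|_\epsilon\le1$ and $\|p_0\|\le1$. Let
\[
G=\tfrac12e^{-|\zeta|},\qquad p=p_0+3\tau\,G'*p_0^2,\qquad z=V-p .
\]
The correction in $p$ removes the source $p_0^2$, which is bounded only in $L^1$.
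We find
\[
(\epsilon^2-\partial_\zeta^2)z_\tau+[g(z)-6pz+r]_\zeta=0,\qquad
r=\alpha p-3(p^2-p_0^2)-3(1-\epsilon^2)\,G*p_0^2 .
\]
Now $|G'|=G$, and $G*p_0^2$ is bounded in $L^2\cap L^\infty$. So for $\tau\le1$ we
have $\|r\|\le C$ and $|p|\le\bar p:=|p_0|+3G*p_0^2$, with $\|\bar p\|\le C$.
Moreover
\begin{equation}
\frac d{d\tau}\|z\|_\epsilon^2=2\int z_\zeta\,(r-6pz). \label{en}
\end{equation}

Suppose $\|z\|_\epsilon\le2$ on $[0,\tau_1]$, where $\tau_1\le1$. Then
$\epsilon\|V\|\le C$, and $|W|\le C$ by Lemma 1. By (\ref{pair}),
\[
\int_0^{\tau_1}(3V^2-\alpha V)\,d\tau=V_\zeta(0)-V_\zeta(\tau_1)-W(\tau_1).
\]
Test this against $\varphi(\zeta-a)$, where $\varphi$ is a fixed smooth
probability density supported in $[-1,1]$. The right side gives a bounded
quantity, since
$|\int\varphi V_\zeta|\le\|\varphi\|\|z_\zeta\|+\|\varphi'\|\|p\|$. As
$\alpha V\le V^2+1$, we get $\int_0^{\tau_1}\!\int\varphi V^2\le C$, and hence the
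same bound for $z$. Since $|z(\zeta)-z(a)|\le2$ for $|\zeta-a|\le1$, it follows
that
\[
\sup_a\int_0^{\tau_1}z(a,\tau)^2\,d\tau\le C,\qquad\hbox{whence}\qquad
\int_0^{\tau_1}\!\!\int p^2z^2\le C\|\bar p\|^2\le C .
\]
Then (\ref{en}) gives $\|z\|_\epsilon^2\le1+C\sqrt{\tau_1}$ on $[0,\tau_1]$, with
$C$ absolute. By continuity, $\|z\|_\epsilon\le2$ up to an absolute time $\theta$.

In laboratory coordinates $z$ contributes at most $2A\sqrt N$ in $H^1$, and $p_0$
gives back $(1-\Pi_N)u_0$. The term $p-p_0$ contributes at most
$3AN^{s-1/2}\|G'\|_{H^s}$ in $H^s$, which is finite for $s<1/2$. $\Box$

{\em Proof of Theorem 3.} (a) Here $M(N)\le3RN^{1-s}$. Lemma 3 with
$A=(1+3R)N^{1/2-s}$ gives $\|u(t)\|_{H^s}\le CN^{1-s}$ for $t\le cN^{1/2+s}$.
Choose $N$ to be a large multiple of $(1+t)^{2/(1+2s)}$.

(b) Let $v\in C_c^\infty$ and $c_0>0$, and take
\[
u_0=v+2AQ(x/\ell),\qquad A=c_0\ell^{s-1/2},\qquad \ell\to0 .
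\]
Then $\|u_0-v\|_{H^s}\le2c_0\|Q\|_{H^s}$ and $A\to\infty$. For $x_0=t_0=0$ the
integral in (\ref{crit}) is $2\beta A+O(1)\ge\beta A$. Hence, with
$T=T_\beta c_0^{-1}\ell^{-1/2-s}$,
\[
\sup_{[0,T]}\|u\|\ge\delta_\beta c_0\ell^{s-1}=cT^\gamma .
\]
Taking $v=0$ and $c_0$ small proves the first assertion. Since $v$ and $c_0$ are
arbitrary, the open sets
\[
\{u_0\in H^s:\ \|u(t)\|>n(1+t)^{\gamma-1/n}\hbox{ for some }t\ge0\},\qquad n\ge2,
\]
are dense. Baire's theorem, used as in \cite{hani}, gives the second assertion.

(c) Here $|\hat u_0(k)|\le C(1+|k|)^{\sigma-1}$, so $M(N)\le CN^{1/2+\sigma}$.
Lemma 3 gives $\|u(t)\|\le CN^{1/2+\sigma}$ for $t\le cN^{1-\sigma}$, which is the
upper bound. For $x_0=-\ell X_0$ and $t_0=0$, the integral in (\ref{crit}) equals
\[
\lambda\ell^{-\sigma}\int_0^{1/\ell}\psi'(X_0-y)\,y^{-\sigma}dy-\beta .
\]
As $\ell\to0$ this last integral has a positive limit, equal to $\psi(X_0)$ when
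$\sigma=0$. In view of (\ref{beta}), the criterion holds for all small $\ell$ with
$A=\ell^{-\sigma}$ and a fixed $b>0$. So $\|u\|$ reaches
$\delta_b\ell^{-1/2-\sigma}$ by the time $T_b\ell^{\sigma-1}$, which is the lower
bound. $\Box$

\paragraph*{Conclusion and Comments.}

The SW equation of \cite{mm} governs every localized SW of BBMP up to the time
$\tau_*/\epsilon$, and its breakdown marks the onset of conversion into LW.

1 - The amplification in Theorem 1(b) has the largest order that energy
conservation allows. The $L^2$ norm goes from order $\epsilon^{1/2}$ to order
$\epsilon^{-1/2}$. Orbital instability \cite{kn} only says that a solution leaves
a neighbourhood of the solitary wave.

2 - The short solitary waves of \cite{mm} are
$u_k=\lambda_kQ\big(k[x+t/(4k^2-1)]\big)$, with $k>1/2$ and
$\lambda_k=4k^2/(4k^2-1)>1$. They satisfy
$\|u_k\|^2\|\partial_xu_k\|^2=\frac4{45}\lambda_k^4$. By (\ref{trap}), none of
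them is a weak limit of translates of a solution below the threshold. Such SW
never build up these solitons.

3 - The zero solution of BBMP is unstable in $H^s$ for $0\le s<1/2$, although it
is stable in $H^1$. In $L^2$ the sharp growth rate is $t^2$. Even the rectangular
pulse $\lambda{\bf 1}_{(-1,0)}$ with $\lambda\ge1/2$ has an unbounded orbit. Some
condition on its height is needed, since for $\lambda=1/3$ it is stationary.

4 - Our lower bounds concern the maximum of the norm over a time interval. We have
not shown that the LW produced resolve into solitary waves, and we have not
determined the growth rate for $1/2\le s<1$. The $\phi^4$ and sine-Gordon parts of
\cite{mm} are not addressed here.

\end{document}
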